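\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\NN}{{\bf N}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gldim}{gl.dim}

\begin{document}

\title[Stillman bounds for exterior algebras and operads]{Stillman bounds for exterior algebras,\\ associative algebras and operads}
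\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stillman's principle says that the homological invariants of a polynomial ideal are bounded in terms of the number and the degrees of its generators, whatever the number of variables. Its analogues for exterior algebras, associative algebras and operads are known to fail. We show that they become true once the degrees of syzygies are bounded too. For an ideal with $r$ generators in an exterior algebra, a degree bound on the generators and first syzygies bounds the regularity and the complexity, and leaves only finitely many Betti tables. For algebras and operads with $r$ relations, a similar bound leaves only finitely many inverse Hilbert series, up to the term which counts the generators. In particular, the finiteness conjecture of Bremner and Dotsenko, false in general, holds for Koszul operads. All bounds are independent of the field.
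\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Consider a graded algebra defined by $r$ homogeneous relations of bounded degrees in an arbitrary number of variables. How complicated can its Hilbert series and its homology be?

For quotients of polynomial rings, Stillman asked whether the projective dimension is bounded, and Ananyan and Hochster~\cite{ah} proved that it is. Outside commutative algebra, two similar questions have been posed.

The first is due to Peeva: is the regularity of an ideal in an exterior algebra $E$ bounded in terms of the number and the degrees of its generators? McCullough~\cite[Theorem~4.1]{mc} showed that it is not: in characteristic zero,
\begin{equation}
\label{mcc}
 \reg E/(e_1e_2+e_3e_4+\dots+e_{2m-1}e_{2m}) = m .
\end{equation}
The second is a conjecture of Bremner and Dotsenko~\cite[Conjecture~10.4.1.1]{bd}: operads with given arities of generators and given weights of relations should have only finitely many Hilbert series. Here even the number of generators is fixed. Piontkovski~\cite[Theorem~3.1]{pi17} disproved the conjecture already for quadratic operads.

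The ideals in~(\ref{mcc}) have first syzygies of growing degree. These counterexamples leave open whether syzygies of high degree are the {\it only} obstruction. That is, does Peeva's question have a positive answer when the degrees of first syzygies are bounded? Does the Bremner--Dotsenko conjecture hold under the same assumption, for instance for Koszul operads? We answer both questions affirmatively. For operads, we also remove the bound on the number of generators.

\subsection{Motivation}

There are positive results in two separate directions. With a {\it fixed} number of generators, Polishchuk and Positselski~\cite{pp} proved that Koszul algebras have finitely many Hilbert series. Piontkovski~\cite[Theorem~2.2]{pi05} extended this to associative algebras whose generators, relations and syzygies have bounded degrees. With an {\it unbounded} number of variables, Erman, Sam and Snowden~\cite{ess2} proved a Stillman-type theorem for cohomology tables of coherent sheaves. In terms of $E$, their theorem concerns the modules which occur in Tate resolutions of sheaves. We want a statement which needs neither a bound on the number of variables nor a geometric origin of the module.

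\subsection{Notation and assumptions}

The ground field $k$ is arbitrary. It is allowed to vary in all finiteness statements. We write $V(t)=\sum_j (\dim V_j)t^j$ for the Hilbert series of a graded vector space $V$.

Let $E=\Lambda(k^N)$, with generators in degree one. All $E$--modules are finitely generated graded right modules. Put $H_iM=\tor_i^E(M,k)$ and $\beta_{ij}(M)=\dim (H_iM)_j$. The array $(\beta_{ij})$ is the {\it Betti table} of $M$, and $\reg M=\sup\{j-i \mid \beta_{ij}\ne0\}$. The {\it complexity} $\cx M$ is the least $d\ge0$ with $\dim H_iM=O(i^{d-1})$. It takes the place of projective dimension in the Auslander--Buchsbaum formula over $E$ (Theorem~\ref{aah} below).

By an operad we mean a symmetric or shuffle operad without constants. We assume that it has a grading $P=\bigoplus_{w\ge0}P_w$ by {\it degree} such that $P_0$ is spanned by the identity and $P_w(n)=0$ in arities $n>w+1$. If there are no nontrivial unary operations, one may take $w=n-1$. If $P$ is graded by weight (the number of generators in a monomial), we take $w=\text{weight}+n-1$. Put
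$$
 P(z,t)=\sum_{w,n}\dim P_w(n)\,\frac{z^n}{n!}\,t^w ,
$$
and let $P^{\langle-1\rangle}(z,t)$ be the inverse of this series under composition in $z$. Nonsymmetric operads are included through their symmetrizations. Connected graded associative algebras are the operads concentrated in arity one.

Let $H_iP$ be the homology of the bar complex of $P$ at the trees with $i$ vertices, and let $m_i(P)$ be the supremum of its degrees. Thus $H_1P$, $H_2P$ and $H_3P$ are the spaces of minimal generators, relations and syzygies. For an algebra $A$ we have $H_iA=\tor_i^A(k,k)$.

\subsection{Results}

Our answer to the first question holds for modules as well as for ideals.

\begin{theorem}[Theorem~\ref{ext}]
\label{ext-intro}
For all $r,c$ there is a number $C$ with the following property. Let $I$ be a proper homogeneous ideal with at most $r$ generators in an exterior algebra $E$. If the minimal generators and first syzygies of $I$ have degrees at most $c$, then
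$$
 \cx E/I\le C \quad\text{and}\quad \reg E/I\le C .
$$
Moreover, these quotients $E/I$ have only finitely many Betti tables.
\end{theorem}

Conversely, a bound on the regularity bounds the degrees of generators and first syzygies. So, for a class of ideals with $r$ generators, the condition of Theorem~\ref{ext-intro} is necessary and sufficient for a positive answer to Peeva's question.

\begin{theorem}[Theorem~\ref{op}]
\label{op-intro}
Fix $r$ and $c$. Let $P$ run through the finitely generated operads with $\dim H_2P\le r$, $m_2(P)\le c$ and $m_3(P)\le c$. Then the series
$$
 P^{\langle-1\rangle}(z,t)+H_1P(z,t)
$$
takes only finitely many values.
\end{theorem}

It follows that the Bremner--Dotsenko conjecture holds in every class of operads on which $m_3$ is bounded, and in particular for Koszul operads (Corollaries~\ref{cor-bd} and~\ref{cor-kos}). For an associative algebra $A$, the theorem leaves finitely many values for $A(t)^{-1}+H_1A(t)$. This is the theorem of~\cite{pi05} with the bounds on the generators removed.

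If the higher syzygies are controlled as well, we get a direct analogue of Stillman's bound on projective dimension.

\begin{theorem}[Theorem~\ref{gl}]
For every $r$ and every function $\rho:\NN\to\NN$ there is a number $D$ with the following property. If a finitely generated connected graded algebra $A$ has at most $r$ relations, and $m_i(A)\le\rho(i)$ for all $i\ge2$, then $\gldim A\le D$ or $\gldim A=\infty$.
\end{theorem}

This applies, for example, to algebras of bounded Backelin rate. None of our proofs gives an explicit bound.

The three theorems are deduced from one statement on Euler characteristics, proved in section~\ref{s-fam}. It combines two known techniques. The first is to make Hilbert series semicontinuous in both directions by means of a bound on syzygies. This appears in geometric form in~\cite{pp}, and as a pair of chain conditions in~\cite{pi05}; one of the two conditions is due to Anick~\cite{an}. The second, from~\cite{ess1}, is to bound upper semicontinuous invariants using Draisma's theorem~\cite{dr} on polynomial functors, which we need over $\ZZ$~\cite{bdd}. Draisma's theorem gives no control of lower semicontinuous invariants, such as the rank of a quadric. We get around this by expressing {\it both} directions through upper semicontinuous invariants which do not change when variables are added. Exterior algebras are treated in section~\ref{s-ext}, and operads and algebras in section~\ref{s-op}.

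\section{Families in an unbounded number of variables}
\label{s-fam}

\subsection{Closed classes}

Let $F$ be a finite direct sum of functors of the form $U\mapsto U^{\otimes d}$ or $U\mapsto\Lambda^dU$. Let $X_N$ be the affine space over $\ZZ$ whose points over a field $K$ are the elements of $F(K^N)$. Denote its coordinate ring by $\OO_N$, and put $\XX=\coprod_{N\ge0}X_N$.

\begin{defi}
An {\it invariant} is a rule which assigns a value $f(x)$ to every $x\in F(K^N)$, for all $N$ and all fields $K$, and which is unchanged under field extensions and under $x\mapsto F(\phi)x$ for injective linear maps $\phi:K^N\to K^{N'}$. We regard it as a function on $\XX$.

A {\it class} is a subset $Z\subset\XX$ whose characteristic function is an invariant. It is {\it closed} if $Z_N:=Z\cap X_N$ is Zariski closed for every $N$.
\end{defi}

We use the following case of the theorem of Bik, Danelon and Draisma.

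\begin{theorem}[{\cite[Theorem~2]{bdd}}]
\label{bdd}
Consider families of closed subsets $Z_N\subset X_N$ such that $F(\phi)$ maps the $K$--points of $Z_N$ to $Z_{N'}$ for every field $K$ and every linear map $\phi:K^N\to K^{N'}$. Every descending chain of such families stabilizes.
\end{theorem}

\begin{lemma}
\label{noeth}
The closed classes are the closed sets of a Noetherian topology on $\XX$.
\end{lemma}

\begin{proof}
Closed classes are preserved by intersections and finite unions. It remains to see that a closed class $Z$ satisfies the condition of Theorem~\ref{bdd}.

Let $x$ be a $K$--point of $Z_N$, and let $\phi:K^N\to K^{N'}$ be linear. The map $\phi_u=(\phi,u\cdot\mathrm{id})$ is injective over $K(u)$. Hence the $K[u]$--point $F(\phi_u)x$ of $X_{N'+N}$ lies generically in $Z_{N'+N}$. This set is closed, so it contains $F(\phi_0)x$. Now $\phi_0$ is $\phi$ followed by an injection, whence $F(\phi)x\in Z$.
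\end{proof}

From now on $\XX$ has this topology, while each $X_N$ has the Zariski topology.

\begin{lemma}
\label{usc}
Let $Y=Z\setminus Z'$, where $Z$ and $Z'$ are closed classes. If an integer-valued invariant $f$ is upper semicontinuous on every $Y_N$, then it is upper semicontinuous on $Y$ and bounded above on $Y$.
\end{lemma}

\begin{proof}
Let $U=\{x\in Y\mid f(x)<m\}$. Each $U_N$ is open in $Y_N$, hence in $Z_N$. So $Z\setminus U$ is a closed class, and its intersection with $Y$ is $\{x\in Y\mid f(x)\ge m\}$. As $m$ grows, these closed subsets of $Y$ form a descending chain with empty intersection. By Lemma~\ref{noeth}, one of them is empty.
\end{proof}

\subsection{Euler characteristics}

Suppose that for all $N\ge0$ and $j\ge1$ we are given a bounded complex
$$
 \dots\to C_2^j\xrightarrow{d_2}C_1^j\xrightarrow{d_1}C_0^j\to0
$$
of finitely generated $\OO_N$--modules, not necessarily flat. For $x\in X_N$, let $C^j(x)$ be its tensor product with the residue field of $x$, and put $b_i^j(x)=\dim H_i(C^j(x))$.

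\begin{defi}
\label{tri}
These complexes form a {\it triangular system} if:

(i) for $i\ge1$ the function $b_i^j$ is an invariant, while $b_0^j(x)$ depends only on $j$ and $N$;

(ii) for $i\ge1$ the number $\dim C_i^j(x)$ is determined by $i,j,N$ and the numbers $\dim C_0^l(x)$ with $l<j$;

(iii) there is a constant $r$ such that $b_1^j\le r$ for all $j$.
\end{defi}

To such a system we attach the invariants
$$
 e_j=b_1^j-b_2^j+b_3^j-\cdots,\qquad g_j=b_3^j-b_4^j+b_5^j-\cdots .
$$
For a sequence of integers $a=(a_1,\dots,a_j)$, let $Y(a)$, $Z(a)$ and $Z'(a)$ be the classes on which $(e_1,\dots,e_j)$ is, respectively, $=a$, $\le_{lex}a$ and $<_{lex}a$. Thus $Y(a)=Z(a)\setminus Z'(a)$. For the empty sequence, $Y=Z=\XX$ and $Z'=\emptyset$.

\begin{theorem}
\label{main}
Every triangular system has the following properties.

(a) For every $a=(a_1,\dots,a_j)$, the classes $Z(a)$ and $Z'(a)$ are closed, and the invariants $b_i^j$, $i\ge1$, are upper semicontinuous on $Y(a)$.

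(b) For every $s$, the sequence $e=(e_1,e_2,\dots)$ takes only finitely many values on the class
$$
 S=\{x\mid b_1^j(x)=b_2^j(x)=0\text{ for all }j>s\}.
$$
\end{theorem}

We first work with a fixed $N$.

\begin{lemma}
\label{level}
If $a$ has length $j-1$, then $-e_j$ and $g_j$ are upper semicontinuous on $Y(a)_N$. If $a$ has length $j$, then so is every $b_i^j$ with $i\ge1$.
\end{lemma}

\begin{proof}
Cokernels commute with base change. So $\dim C_0^j(x)$ and $\dim\coker d_i(x)$ are the fibre dimensions of finitely generated modules, and they are upper semicontinuous on $X_N$. The Euler characteristics of $C^j(x)$ and of its part in degrees $i\ge2$ give
\begin{align}
 -e_j(x)&=\dim C_0^j(x)-b_0^j+\sum_{i\ge1}(-1)^i\dim C_i^j(x),\label{e}\\
 g_j(x)&=\dim\coker d_3(x)-\sum_{i\ge2}(-1)^i\dim C_i^j(x).\label{g}
\end{align}
By~(\ref{e}), Definition~\ref{tri} and induction on $l$, the number $\dim C_0^l(x)$ is determined by $N$ and $e_1(x),\dots,e_l(x)$. Hence, if $a$ has length $j-1$, the sums in~(\ref{e}) and~(\ref{g}) are constant on $Y(a)_N$. This proves the first claim.

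If $a$ has length $j$, then all $\dim C_i^j(x)$, $i\ge0$, are constant on $Y(a)_N$. The second claim follows from the equality
$$
 b_i^j(x)=\dim\coker d_{i+1}(x)+\dim\coker d_i(x)-\dim C_{i-1}^j(x).
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) We use induction on $j$. Write $a=(a',m)$. The class $Z(a)$ is obtained from $Z(a')$ by removing $\{x\in Y(a')\mid e_j(x)>m\}$. For each $N$, the removed set is open in $Y(a')_N$ by Lemma~\ref{level}, hence open in $Z(a')_N$. So $Z(a)$ is closed, and so is $Z'(a)=Z(a',m-1)$. The claim on $b_i^j$ follows from Lemmas~\ref{level} and~\ref{usc}.

(b) Let $a$ have length $j-1$. By the same two lemmas, $-e_j$ and $g_j$ are upper semicontinuous and bounded above on $Y(a)$. Since
\begin{equation}
\label{eg}
 e_j=b_1^j-b_2^j+g_j\le r+g_j ,
\end{equation}
the invariant $e_j$ takes finitely many values on $Y(a)$. By induction, $(e_1,\dots,e_s)$ takes finitely many values on $\XX$.

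A subspace of a Noetherian space has finitely many connected components. Therefore $S$ is a finite union of connected sets $T$, on each of which $e_1,\dots,e_s$ are constant. We claim that every $e_j$ is constant on such a set $T$.

Let $j>s$, and assume by induction that $T\subset Y(a)$ with $a$ of length $j-1$. By~(\ref{eg}), we have $e_j=g_j$ on $T$. Thus both $e_j$ and $-e_j$ are upper semicontinuous on $T$. An integer-valued function with this property is locally constant, so $e_j$ is constant on $T$.
\end{proof}

\section{Modules over exterior algebras}
\label{s-ext}

\subsection{Hilbert series}

Let $DE(r,c)$ be the collection of nonzero modules $M$, over all exterior algebras over all fields, such that $\dim H_0M\le r$, $\dim H_1M\le r$, and $H_0M$, $H_1M$, $H_2M$ are concentrated in degrees from $0$ to $c$.

\begin{theorem}
\label{ext}
For all $r,c$ there is a number $C$ such that $\cx M\le C$ and $\reg M\le C+c$ for all $M\in DE(r,c)$. The modules of $DE(r,c)$ have only finitely many Betti tables.
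\end{theorem}

Theorem~\ref{ext-intro} is the case $M=E/I$.

A module in $DE(r,c)$ has a minimal presentation
$$
 \bigoplus_{v}E(-q_v)\to\bigoplus_uE(-p_u)\to M\to0 .
$$
There are finitely many possibilities for the lists $(p_u)$ and $(q_v)$, so we may fix them. Put
$$
 F(U)=\bigoplus_{q_v>p_u}\Lambda^{q_v-p_u}U .
$$
A point $x\in X_N$ is a matrix of the above shape with entries of positive degree. Let $M^x\ne0$ be its cokernel. It is the fibre at $x$ of the cokernel ${\bf M}$ of the universal matrix over $\Lambda(\OO_N^N)$.

The numbers $\beta_{ij}(M^x)$ are invariants. Indeed, an extension of the field or of the space of variables replaces $E$ by a ring $E'$ which is free over $E$, and $M^x$ by $M^x\otimes_EE'$. This preserves minimal resolutions.

\begin{prop}
\label{ext-series}
For $M\in DE(r,c)$, the series $M(t)/E(t)$ takes only finitely many values.
\end{prop}

\begin{proof}
The Cartan resolution of the trivial module has terms $\Lambda(U)\otimes\Gamma^iU$, where $\Gamma^i$ is the divided power. It is defined over $\ZZ$ and is a resolution over every field. Tensor it with ${\bf M}$, and let $C^j$ be the component of degree $j-1$:
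$$
 C_i^j={\bf M}_{j-1-i}\otimes\Gamma^i(\ZZ^N).
$$
Then $b_i^j(x)=\beta_{i,j-1}(M^x)$. The number $b_0^j$ is the multiplicity of $j-1$ in the list $(p_u)$, and $b_1^j\le r$. Condition~(ii) of Definition~\ref{tri} is clear from the formula for $C_i^j$. So the system is triangular.

The modules of $DE(r,c)$ lie in the class $S$ of Theorem~\ref{main}(b) with $s=c+1$. The Euler characteristic of the minimal resolution gives
\begin{equation}
\label{num}
 M^x(t)/(1+t)^N=\sum_ut^{p_u}-\sum_{j\ge1}e_j(x)\,t^{j-1},
\end{equation}
and the claim follows.
\end{proof}

\subsection{Complexity and Betti tables}

A linear form $y$ is {\it regular} on $M$ if the kernel of multiplication by $y$ equals $My$, that is, if $\dim M/My=\frac12\dim M$. Regular sequences and $\depth M$ are defined from this notion in the usual way.

Let $M\ne0$. Passing to the quotient by any linear form divides the dimension by at most two. Hence $y_1,\dots,y_d$ is a regular sequence if and only if
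\begin{equation}
\label{free}
 \dim M/M(y_1,\dots,y_d)\le2^{-d}\dim M .
\end{equation}
By Nakayama's lemma, (\ref{free}) holds if and only if the $y_i$ are linearly independent and $M$ is free over the subalgebra they generate.

\begin{theorem}[{\cite[Theorem~3.2]{aah}}]
\label{aah}
If $k$ is infinite and $M$ is a nonzero module over $\Lambda(k^N)$, then $\depth M+\cx M=N$.
\end{theorem}

\begin{lemma}
\label{cx}
For every infinite sequence $a=(a_1,a_2,\dots)$, the complexity of $M^x$ is bounded on the class $Y=\{x\mid e(x)=a\}$.
\end{lemma}

\begin{proof}
We have $Y=Z\setminus Z'$, where
$$
 Z=\bigcap_jZ(a_1,\dots,a_j),\qquad Z'=\bigcup_jZ'(a_1,\dots,a_j).
$$
For fixed $N$, the modules $M^x$ have bounded dimension and bounded degrees. By~(\ref{num}), $e$ then takes finitely many values on $X_N$. So only finitely many of the sets $Z'(a_1,\dots,a_j)_N$ are distinct. By Theorem~\ref{main}(a), both $Z$ and $Z'$ are closed classes.

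The complexity is an invariant, since it depends only on the Betti table. By Lemma~\ref{usc}, it suffices to show that it is upper semicontinuous on $Y_N$. By Theorem~\ref{aah}, this amounts to the openness in $Y_N$ of the condition $\depth M^x\ge d$, the depth being taken over the algebraic closure of the residue field.

On $Y_N$ the dimension of $M^x$ has a constant value $\delta$. The inequality
$$
 \dim M^x/M^x(y_1,\dots,y_d)\le2^{-d}\delta
$$
defines an open subset of $X_N\times{\bf A}^{Nd}$. The projection to $X_N$ is an open map, so the image of this subset is open. By~(\ref{free}), the image meets $Y_N$ exactly in the points with $\depth M^x\ge d$.
\end{proof}

\begin{lemma}
\label{fixed}
For fixed $N$, the modules $M^x$, $x\in X_N$, have finitely many Betti tables.
\end{lemma}

\begin{proof}
By Noetherian induction, it suffices to show that the Betti table is constant on a nonempty open part of each integral closed subscheme $\operatorname{Spec}R\subset X_N$. After inverting a nonzero element of $R$, we may assume that all components of ${\bf M}\otimes R$ are free.

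The graded $R$--dual of the complex ${\bf M}\otimes R\otimes\Gamma(\ZZ^N)$ is a finitely generated bigraded module over $R[\xi_1,\dots,\xi_N]$, and its differential is linear over this ring. By generic freeness, the cokernel of the differential becomes $R$--free after inverting one more element. Its bigraded components are then projective of constant rank. So in every bidegree the differential has the same rank in all fibres, and the Betti table is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
By Proposition~\ref{ext-series}, formula~(\ref{num}) and Lemma~\ref{cx}, there is $C$ such that $\cx M\le C$ for all $M\in DE(r,c)$.

We may assume that $k$ is algebraically closed. By Theorem~\ref{aah}, $M$ is free over $\Lambda(W)$ for some subspace $W\subset E_1$ of codimension at most $C$. The terms of the minimal resolution of $M$ are also free over $\Lambda(W)$. So its reduction modulo $W$ is a minimal resolution of $\overline M=M/MW$ over $\Lambda(E_1/W)$, and $M$ and $\overline M$ have the same Betti table. By Lemma~\ref{fixed}, applied to all $N\le C$, there are finitely many such tables.

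Finally, $\overline M$ vanishes in degrees above $C+c$. By the Cartan resolution, $\beta_{ij}(\overline M)=0$ for $j-i>C+c$.
\end{proof}

\subsection{Examples}

By~(\ref{mcc}), the bound on first syzygies cannot be dropped from Theorem~\ref{ext-intro}. Neither can the bound on the number of generators.

\begin{example}
Let $I=(e_1e_2,e_3e_4,\dots,e_{2m-1}e_{2m})\subset\Lambda(k^{2m})$. The module $\Lambda(e_1,e_2)/(e_1e_2)$ has nonzero $H_i$ concentrated in degree $i+1$ for every $i\ge1$. By the K\"unneth formula, the first syzygies of $I$ have degrees at most $4$, while $\reg E/I=m$.
\end{example}

One might expect the ideals of Theorem~\ref{ext-intro} to involve only boundedly many variables. This is not so.

\begin{example}
Let $E=\Lambda(e_0,e_1,e_2,e_3)\otimes\Lambda(W)$, where $\dim W$ is even, and let $q\in\Lambda^2W$ be nondegenerate. Put
$$
 J=(e_0e_1,e_0e_2,e_0e_3),\qquad f=e_1e_2e_3+e_0q,\qquad I=J+(f).
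$$
The module $E/J$ is free over $\Lambda(W)$ with a monomial basis containing $e_0$ and $e_1e_2e_3$. Since $fe_i\in J$ for all $i$, we have $I/J=f\Lambda(W)$. So $E/I$ is free over $\Lambda(W)$. Reducing modulo $W$, we see that its Betti table does not depend on $W$ and $q$.

However, $I$ is not generated by forms in fewer variables. Otherwise it would be stable under contraction $\iota$ with some nonzero linear functional on $E_1$. From $\iota(e_0e_i)\in I_1=0$ we get $\iota e_i=0$ for $0\le i\le3$. Then $\iota f=-e_0\,\iota q\in I_2=J_2$ forces $\iota q=0$. So $\iota=0$, a contradiction.
\end{example}

\section{Operads and associative algebras}
\label{s-op}

\subsection{Homology of shuffle operads}

Forgetting the symmetric group actions turns a symmetric operad into a shuffle operad. This preserves the components, free operads and bar complexes~\cite{dk10,dk13}. So it suffices to consider shuffle operads.

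The free shuffle operad $\TT(V)$ is spanned by shuffle trees with vertices labelled by $V$. The term $B_iP$ of the bar complex is spanned by shuffle trees with $i$ vertices labelled by $P_{>0}$, and the differential is a signed sum of edge contractions. Both constructions use only direct sums and tensor products. Hence they make sense over any commutative ring and commute with base change.

The following facts are standard. We recall why they hold in every characteristic.

\begin{lemma}
\label{model}
Let $P$ be a finitely generated shuffle operad over a field.

(a) $H_1P$ and $H_2P$ are isomorphic to minimal spaces of generators and relations of $P$.

(b) $H_i(P*\TT(V))\cong H_iP$ for $i\ge2$, where $*$ is the free product.

(c) $P^{\langle-1\rangle}(z,t)=z+\sum_{i\ge1}(-1)^iH_iP(z,t)$.
\end{lemma}

\begin{proof}
Killing homology degree by degree gives a minimal model $(\TT(W),\partial)\to P$. Here $W=\bigoplus_{i\ge0}W_i$ is finite-dimensional in each degree $w$, the image of $\partial$ is decomposable, and $W_0$, $W_1$ are minimal spaces of generators and relations. By the K\"unneth formula, the bar construction preserves quasi-isomorphisms. The bar homology of a free operad is its space of generators, so $H_iP\cong W_{i-1}$; see~\cite{dk13}. This gives~(a).

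The free product $P*\TT(V)$ is a direct sum of tensor products of components of $P_{>0}$ and $V$, indexed by the trees in which no two $P$--labelled vertices are adjacent. By the K\"unneth formula again, $(\TT(W),\partial)*\TT(V)$ is its minimal model. This gives~(b).

Decomposing a tree at its root and taking Euler characteristics, we get
$$
 P(z,t)=z+\sum_{i\ge0}(-1)^iW_i\bigl(P(z,t),t\bigr),
$$
which is~(c).
\end{proof}

\subsection{Sets of Hilbert series}

\begin{theorem}
\label{op}
Let $DO(r,c)$ be the collection of finitely generated operads $P$, over all fields, with $\dim H_2P\le r$, $m_2(P)\le c$ and $m_3(P)\le c$. The set of series $P^{\langle-1\rangle}(z,t)+H_1P(z,t)$ with $P\in DO(r,c)$ is finite.
\end{theorem}

\begin{proof}
Call a pair $(w,n)$ with $w\ge1$ and $1\le n\le w+1$ a {\it type}; it records a degree and an arity. Enumerate the types as $\tau_1,\tau_2,\dots$ so that the degree is nondecreasing. Let $\tau_1,\dots,\tau_s$ be those of degree at most $c$. There are finitely many possibilities for the list $\mu_1,\dots,\mu_{r'}$, $r'\le r$, of types of minimal relations of $P$, so we fix this list.

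Let $V(U)$ consist of one copy of $U$ in each of the types $\tau_1,\dots,\tau_s$, and put
$$
 F(U)=\bigoplus_{l=1}^{r'}\TT^{\ge2}(V(U))_{\mu_l},
$$
where $\TT^{\ge2}$ is spanned by the trees with at least two vertices. This is a finite direct sum of tensor powers of $U$. A point $x\in F(K^N)$ is a list of relations, and it defines an operad $P^x=\TT(V(K^N))/(x)$. This operad is the fibre at $x$ of the operad ${\bf P}$ over $\OO_N$ defined by the universal relations.

Let $C^j$ be the component of type $\tau_j$ of the bar complex of ${\bf P}$, numbered as
$$
 C_i^j=(B_{i+1}{\bf P})_{\tau_j},\qquad\text{so that}\quad b_i^j(x)=\dim(H_{i+1}P^x)_{\tau_j}.
$$
It is a bounded complex of finitely generated modules, and $C_0^j={\bf P}_{\tau_j}$. We check the conditions of Definition~\ref{tri}.

(i) Bar homology commutes with field extensions. An injection $K^N\to K^{N'}$ replaces $P^x$ by its free product with a free operad. By Lemma~\ref{model}(b), $b_i^j$ is an invariant for $i\ge1$. As the relations are decomposable, $b_0^j=N$ for $j\le s$ and $b_0^j=0$ for $j>s$.

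(ii) Let $i\ge1$. Then $C_i^j(x)$ is a direct sum, over an index set independent of $x$, of tensor products of $i+1\ge2$ components of $P^x_{>0}$. Each factor has smaller degree than $\tau_j$, so it is some $C_0^l(x)$ with $l<j$.

(iii) By Lemma~\ref{model}(a), $b_1^j\le r$.

Now let $P\in DO(r,c)$ have relations of the chosen types. Its generators of degree above $c$ do not occur in the relations. Remove them, and add free generators until each of the types $\tau_1,\dots,\tau_s$ has the same number $N$ of generators. The result is some $P^x$, and $H_iP^x\cong H_iP$ for $i\ge2$ by Lemma~\ref{model}(b). In particular, $x$ lies in the class $S$ of Theorem~\ref{main}(b). Writing $\tau_j=(w_j,n_j)$, we get from Lemma~\ref{model}(c) that
$$
 P^{\langle-1\rangle}(z,t)+H_1P(z,t)=z+\sum_{j\ge1}e_j(x)\,\frac{z^{n_j}}{n_j!}\,t^{w_j}.
$$
By Theorem~\ref{main}(b), the right-hand side takes finitely many values.
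\end{proof}

\begin{cor}
\label{cor-bd}
Fix finite lists of arities of generators and of weights of relations, and a number $c$. The operads $P$ which have such a presentation and satisfy $m_3(P)\le c$ have finitely many Hilbert series.
\end{cor}

\begin{proof}
The lists bound $\dim H_2P$ and $m_2(P)$, and they leave finitely many possibilities for $H_1P(z,t)$. By Theorem~\ref{op}, there are finitely many series $P^{\langle-1\rangle}(z,t)$, hence finitely many series $P(z,t)$.
\end{proof}

Thus every infinite family of distinct Hilbert series as in~\cite{pi17} must come from operads with syzygies of unbounded degree.

A quadratic operad is {\it Koszul} if $H_iP$ is concentrated in weight $i$ for all $i$. In this case $H_iP$ is the weight $i$ part of the Koszul dual cooperad.

\begin{cor}
\label{cor-kos}
Consider finitely generated Koszul operads $P$ whose generators have arity at most $\alpha$.

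(a) If $\dim H_2P\le r$, then there are finitely many possibilities for the table of numbers $\dim H_iP(n)$, $i\ge2$, $n\ge1$, however many generators $P$ has.

(b) If $\dim H_1P\le g$, then there are finitely many possibilities for $P(z,t)$.
\end{cor}

\begin{proof}
An element of weight $i$ has arity at most $i(\alpha-1)+1$, hence degree at most $i\alpha$. So in case~(a) we have $P\in DO(r,3\alpha)$, and $\sum_{i\ge2}(-1)^iH_iP(z,t)$ takes finitely many values. The monomial $z^nt^w$ occurs only in the term with $i=w-n+1$, so this series determines the table.

In case~(b), $\dim H_2P$ is bounded in terms of $g$ and $\alpha$, and there are finitely many possibilities for $H_1P(z,t)$. It remains to apply~(a) and Lemma~\ref{model}(c).
\end{proof}

\subsection{Global dimension}

\begin{theorem}
\label{gl}
For every $r$ and every function $\rho:\NN\to\NN$ there is a number $D$ with the following property. If $A$ is a finitely generated connected graded algebra with $\dim H_2A\le r$ and $m_i(A)\le\rho(i)$ for all $i\ge2$, then $\gldim A\le D$ or $\gldim A=\infty$.
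\end{theorem}

\begin{proof}
Put $c=\max\{\rho(2),\rho(3)\}$. Fix the degrees of the relations, and take the triangular system from the proof of Theorem~\ref{op}, using only the types of arity one. Every $P^x$ is now an associative algebra. As before, $H_iA\cong H_iP^x$ for some $x$ and all $i\ge2$.

By Theorem~\ref{main}(b), the class $\{x\mid m_i(P^x)\le\rho(i)\text{ for all }i\ge2\}$ is a finite union of classes $T$ on which the whole sequence $e$ is constant. By Theorem~\ref{main}(a), all $b_i^j$ with $i\ge1$ are upper semicontinuous on $T$. For $i\ge2$, put
$$
 T^i=\{x\in T\mid H_iP^x\ne0\}.
$$
This set is the union of the sets $\{x\in T\mid b_{i-1}^j(x)\ge1\}$ over the finitely many types $\tau_j$ of degree at most $\rho(i)$. So it is closed in $T$.

For a connected graded algebra, $H_i\ne0$ if and only if the global dimension is at least $i$. Hence $T^2\supset T^3\supset\cdots$. By Lemma~\ref{noeth}, there is $D\ge1$ such that $T^i=T^{D+1}$ for all $i>D$. One $D$ works for the finitely many classes $T$ and lists of degrees. If $\gldim A>D$, then $H_iA\ne0$ for all $i>D$, so $\gldim A=\infty$.
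\end{proof}

\begin{quest}
How fast does the constant of Theorem~\ref{ext} grow with $r$ and $c$? Is the bound on $m_2$ and $m_3$ alone sufficient in Theorem~\ref{gl}?
\end{quest}

\end{document}
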